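\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ze}{\epsilon}
\newcommand{\mul}{\mathrm{mul}}

\begin{document}

\title{Models and multipliers for bitwist 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannon, Floyd and Parry proved that every closed connected orientable
3-manifold is a bitwist manifold. They left open whether their negative
multipliers are needed.

We determine which model spaces and which sets of multipliers suffice.
Let $N$ be a compact connected orientable 3-manifold with nonempty
boundary. Then $M$ is a bitwist manifold of a model whose vertex exterior
is a punctured $N$ if and only if some map $M\to N$ is surjective on
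fundamental groups. The faceted 3-ball can be chosen regular, and the
multipliers can be confined to any set of nonzero integers which contains
both signs and has greatest common divisor 1. Neither condition on this
set can be dropped. In particular, the 3-torus is not a twisted
face-pairing manifold. For the connected sum of $k$ 3-tori, or of $k$
Poincar\'e spheres, the least possible number of negative edge cycles is
exactly $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{intro,twist,heegaard}, Cannon, Floyd and Parry studied a way of
turning any orientation-reversing face-pairing $\ze$ on a faceted 3-ball
$P$ into a closed 3-manifold. Besides the \textbf{model} $(P,\ze)$, the
input is a positive integer multiplier for each edge cycle, and the output
is a twisted face-pairing manifold. In \cite{bitwist} they admitted
multipliers of both signs. The main theorem there,
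\cite[Theorem~6.2]{bitwist}, is that every closed connected orientable
3-manifold is one of the resulting bitwist manifolds $M(P,\ze,\mul)$. Its
proof uses faceted 3-balls which need not be regular CW complexes, as they
were required to be in \cite{twist}. They thought it unlikely that
positive multipliers alone give all 3-manifolds, and in
\cite[Section~1]{heegaard} they posed the problem of deciding this for the
3-torus. We know of no earlier example of a closed connected orientable
3-manifold which is not a twisted face-pairing manifold.

In this paper we find the exact range of their theorem, with respect to
both the model space and the set of multipliers. The \textbf{exterior} of
a model is the compact 3-manifold obtained from $P/\ze$ by deleting open
regular neighborhoods of the vertices. A \textbf{punctured} $N$ is $N$
with finitely many (possibly zero) open balls removed.
Theorem~\ref{thm:main} states that $M$ arises from a model whose exterior
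is a punctured $N$ if and only if some map $M\to N$ is surjective on
fundamental groups. Moreover, $P$ can then be taken regular, with all
multipliers in any prescribed set which contains both signs and has
greatest common divisor 1. The case in which $N$ is a ball contains the
theorem of \cite{bitwist}. Theorem~\ref{thm:sets} states that these sets
of multipliers are the only ones which give all 3-manifolds.

The substance of the last statement is that both signs are needed. Let
$\nu(M)$ be the least number of negative edge cycles in a bitwist
description of $M$. Thus $M$ is a twisted face-pairing manifold exactly
when $\nu(M)=0$. In Section~\ref{sec:negative} we show that an orientable
torus bundle has $\nu=0$ if and only if its monodromy has infinite order.
This solves the 3-torus problem. We also show that the connected sum of
$k$ 3-tori and the connected sum of $k$ Poincar\'e spheres have $\nu=k$,
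and that $\nu$ is unbounded on hyperbolic homology spheres. So no fixed
number of negative multipliers is enough. We do not obtain a
characterization of all twisted face-pairing manifolds.

Section~\ref{sec:example} contains an example. In
Section~\ref{sec:doubles} we recast the surgery description of
\cite{heegaard,bitwist,knots} as surgery on a link with a mirror symmetry.
Section~\ref{sec:symmetric} shows how to give a link such a symmetry, and
Section~\ref{sec:realize} contains the main theorems.

Several ideas are borrowed. The use of full twists on consecutive strands
of a pure braid comes from \cite[Section~6]{bitwist}. In the 3-sphere,
symmetric surgery descriptions of all 3-manifolds are also provided by the
chainmail links of Polyak; see \cite{agol,MP}. The bordism argument in
Section~\ref{sec:realize} is standard; compare \cite{CGO}. The two
4-manifolds in Lemma~\ref{lem:fillings} are analogues of those associated
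to the checkerboard surfaces of a link diagram \cite{GL}. Our results on
homology spheres, and only those, depend on a recent theorem of Daemi, Liu
and Miller Eismeier \cite{DLM}.

\section{A preliminary example}\label{sec:example}

Let $P$ be the suspension of a hexagon, with two vertices, six edges and
six digon faces. Let $\ze$ be the suspension of the edge-pairing which
makes the hexagon into a torus. There are two edge cycles, the quotient
$P/\ze$ is the suspension of $T^2$, and the exterior is $N=T^2\times I$.

Give the edge cycles multipliers $m_1$ and $m_2$. By
Theorem~\ref{thm:cfp} and Lemma~\ref{lem:drill} below, the bitwist
manifold $M$ is obtained from $T^2\times S^1$, the double of $N$, by
surgery on two circle fibers with framings $-m_1$ and $-m_2$. So $M$ is
Seifert fibered over $T^2$, with Euler number $\pm(1/m_1+1/m_2)$.

If both multipliers are positive, then the Euler number is not zero, and
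all of $H^1(M;\bC)$ is pulled back from $N$. Since $H^3(N;\bC)=0$, all
triple cup products vanish. If $m_1=1$ and $m_2=-1$, then the two
surgeries cancel and $M=T^3$. A third cohomology class appears, and with
it a nonzero triple cup product. We will see that for every model each
negative edge cycle accounts for at most one such new class.

\section{Bitwist manifolds and doubles}\label{sec:doubles}

\subsection{Marked manifolds}

A \textbf{marked manifold} $(W,\beta)$ is a compact connected oriented
3-manifold $W$ with nonempty boundary, together with a finite family
$\beta=\{\beta_i\}$ of disjoint simple closed curves in $\partial W$. The
curves may be parallel or inessential. Let $N(W,\beta)$ be the result of
attaching 2-handles to $W$ along $\beta$.

Let $DW=W\cup\overline W$ be the double of $W$. We call
$\partial W\subset DW$ the \textbf{mirror}. Given coefficients
$r_i\in\bQ\cup\{\infty\}$, let $M(W,\beta,r)$ be obtained from $DW$ by
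$r_i$-surgery on each $\beta_i$, measured against the framing given by the
mirror. We write $1/0=\infty$. If $r_i=1/m_i$ with $m_i\in\bZ$, then by
\cite{lickorish}
\begin{equation}\label{eq:twist}
M(W,\beta,r)=W\cup_\tau\overline W,\qquad \tau=\prod_i\tau_i^{m_i},
\end{equation}
where the $\tau_i$ are Dehn twists along the $\beta_i$, all in the same
direction.

A model $(P,\ze)$ determines a marked manifold $(H,\beta)$. Here $H$ is
the complement of an open regular neighborhood of the 1-skeleton of
$P/\ze$, and $\beta$ consists of one meridian for each edge of $P/\ze$,
that is, for each edge cycle. The faces cut $H$ into a ball, so $H$ is a
handlebody of positive genus. The manifold $N(H,\beta)$ is the exterior of
the model. The following is \cite[Theorems~4.2 and~4.3]{bitwist}, in the
form given in \cite[Section~3]{knots}. It is all that we need to know
about the bitwist construction.

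\begin{thm}[Cannon, Floyd, Parry]\label{thm:cfp}
The bitwist manifold $M(P,\ze,\mul)$ is homeomorphic to
$M(H,\beta,1/\mul)$.
\end{thm}

Reflection in the mirror shows that changing the signs of all multipliers
only reverses orientation. Hence every bitwist description of $M$ has at
least $\nu(M)$ edge cycles of each sign.

\begin{lemma}\label{lem:model}
If $H$ is a handlebody of positive genus and $\beta\ne\emptyset$, then
$(H,\beta)$ is the marked manifold of a model.
\end{lemma}

\begin{proof}
Cut $H$ along disks to get a ball. Its boundary contains two copies of
each disk, together with the pieces of $\beta$. After pushing fingers of
$\beta$ across the boundaries of the disks, we may assume that the union
of these copies and pieces is connected. Take the dual cell structure on
the sphere, with a face for each copy of a disk, an edge for each arc of
$\beta$, and a vertex for each complementary region. Regluing the disks
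defines the required face-pairing.
\end{proof}

A proper arc $t\subset W$ doubles to a knot $Dt\subset DW$. Doubling any
framing of $t$ gives a framing of $Dt$ which does not depend on the
choice. We measure surgery coefficients on $Dt$ against this
\textbf{symmetric framing}.

\begin{lemma}\label{lem:drill}
Let $t$ be a proper arc in $W$ which misses $\beta$. Let $W'$ be obtained
from $W$ by drilling out $t$, and let $\mu\subset\partial W'$ be a
meridian of $t$. Then $N(W',\beta\cup\mu)=N(W,\beta)$, and $r$-surgery on
$Dt\subset DW$ gives the same oriented manifold as $(-1/r)$-surgery on
$\mu\subset DW'$.
\end{lemma}

\begin{proof}
The 2-handle along $\mu$ fills the tunnel back in. The exterior of $Dt$ in
$DW$ is the exterior of $\mu$ in $DW'$. Under this identification the
meridian of each knot is the preferred longitude of the other. Exchanging
the two basis curves of an oriented torus replaces the slope $r$ by
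$-1/r$.
\end{proof}

\begin{lemma}\label{lem:fold}
There is a map $f\colon M(W,\beta,r)\to N(W,\beta)$ which agrees with the
folding map $DW\to W$ outside the surgery solid tori. It is surjective on
fundamental groups.
\end{lemma}

\begin{proof}
The boundary of a tubular neighborhood of $\beta_i$ folds into a ball in
$N(W,\beta)$, namely a neighborhood of the 2-handle. So the folding map
extends over the surgery solid torus. It restricts to the inclusion on a
slightly shrunken copy of $W$, and $\pi_1(W)\to\pi_1(N(W,\beta))$ is onto.
\end{proof}

\subsection{Regular models}

Call a set $S$ of nonzero integers \textbf{full} if it contains a positive
element and a negative element and its greatest common divisor is 1. If
$a>0>b$, then $|b|a+ab=0$ exhibits both $-a$ and $-b$ as sums of copies of
$a$ and $b$. So the additive semigroup generated by a full set is a group,
and every integer is a nonempty sum of its elements.

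\begin{lemma}\label{lem:regular}
Let $(W,\beta)$ be a marked manifold with coefficients $r_i=1/m_i$, where
$m_i\in\bZ$, and let $S$ be full. Then $M(W,\beta,r)$ is homeomorphic to a
bitwist manifold $M(P,\ze,\mul)$ such that $P$ is regular, $\mul$ takes
values in $S$, and the exterior is a punctured $N(W,\beta)$.
\end{lemma}

\begin{proof}
Form $Y$ from $N(W,\beta)$ by coning off each boundary component. Let
$\Gamma\subset Y$ be a graph whose vertices include the cone points, with
a coefficient on each edge. Let $M(\Gamma)$ be obtained from the double of
the exterior of $\Gamma$ by surgery on the meridians of the edges with
these coefficients. The cocores of the 2-handles, extended to the cone
points, give such a graph with $M(\Gamma)=M(W,\beta,r)$. The following
operations do not change $M(\Gamma)$.
\begin{enumerate}
\item Subdivide an edge with coefficient $1/m$ into edges with
coefficients $1/n_1,\dots,1/n_k$, where the $n_j$ are integers with sum
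$m$. Their meridians are parallel, so the Dehn twists compose.
\item Add an edge with coefficient 1 joining an old vertex to a new one.
The exterior is unchanged, and the new meridian bounds a disk in the
mirror which misses the other meridians.
\item Add an edge with coefficient 0 between old vertices. By
Lemma~\ref{lem:drill}, this is $\infty$-surgery on the double of an arc.
\item Replace an edge with coefficient 0 by two parallel edges with
coefficients $1$ and $-1$. By Lemma~\ref{lem:drill}, these give opposite
$\pm1$-surgeries on the boundary curves of an annulus which induces their
symmetric framings. The two surgeries cancel.
\end{enumerate}

Triangulate $Y$ so that $\Gamma$ is a subcomplex and its vertices are
vertices of the triangulation. Use (1) to subdivide $\Gamma$ accordingly,
use (2) to reach all remaining vertices, and use (3) to add all remaining
edges. Apply (4) to every edge with coefficient 0, drawing the second edge
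in an adjacent triangle. Each triangle is now divided into a central
2-cell and at most three digons. Finally, use (1) to make every
coefficient the reciprocal of an element of $S$. The new graph $\Gamma$ is
the 1-skeleton of a regular cell structure on $Y$ whose 3-cells are the
tetrahedra.

Choose a spanning tree of the dual graph of the triangulation. Take
disjoint copies of the tetrahedra, and for each edge of the tree glue the
corresponding two along their common central 2-cell. The result $P$ is a
ball, and all edges and vertices of the tetrahedra lie in $\partial P$.
Each tetrahedron embeds in $P$, so the cell structure on $\partial P$ is
regular. The unglued 2-cells are matched by an orientation-reversing
face-pairing $\ze$, and $P/\ze=Y$ has 1-skeleton $\Gamma$. The vertices
other than the cone points only add punctures to the exterior. Now apply
Theorem~\ref{thm:cfp}.
\end{proof}

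\section{Counting negative edge cycles}\label{sec:negative}

Here we find lower bounds for $\nu$ and show that they are attained. When
a bitwist description of $M$ is given, $(H,\beta)$ denotes its marked
manifold, $m_i$ the multipliers, $q$ the number of negative edge cycles,
$N$ the exterior, and $f\colon M\to N$ the map of Lemma~\ref{lem:fold}.

\subsection{Cohomology}

\begin{thm}\label{thm:coker}
For every character $\chi\colon\pi_1(N)\to U(1)$, the map
\[
f^*\colon H^1(N;\bC_\chi)\to H^1(M;f^*\bC_\chi)
\]
has cokernel of dimension at most $q$.
\end{thm}

\begin{proof}
Write $M=H\cup_\tau\overline H$ as in \eqref{eq:twist}. Choose disjoint
annuli $A_i\subset\partial H$ about the $\beta_i$, with oriented
coordinates $(\theta,s)\in\bR/\bZ\times[0,1]$. We may take
$\tau(\theta,s)=(\theta+m_ih(s),s)$ on $A_i$, where $h$ is a smooth
function which is 0 near 0 and 1 near 1. Since $\beta_i$ bounds a disk in
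$N$, the local system $\bC_\chi$ has a unitary trivialization over $A_i$.
Lift $\tau$ to $\bC_\chi$ using these trivializations, and by the identity
elsewhere. This glues the two copies of $\bC_\chi|H$ to a local system on
$M$. It is isomorphic to $f^*\bC_\chi$, because the two agree on $H$ and
$\pi_1(H)\to\pi_1(M)$ is onto.

A class $x\in H^1(M;f^*\bC_\chi)$ restricts on the two handlebodies to
classes $x_1,x_2\in H^1(H;\bC_\chi)$, which we number so that
$x_2|\partial H=\tau^*(x_1|\partial H)$. Put $b_i=x_1(\beta_i)$. Represent
$x_1|\partial H$ by a closed form $\omega$ which equals $b_i\,d\theta$ on
$A_i$. Then $\tau^*\omega-\omega$ equals $m_ib_ih'(s)\,ds$ on $A_i$ and
vanishes elsewhere. The classes of both $\omega$ and $\tau^*\omega$ extend
over $H$. So by Stokes' theorem
\[
0=\int_{\partial H}\overline\omega\wedge(\tau^*\omega-\omega)
 =\sum_i m_i|b_i|^2 .
\]

The classes $x$ with $b_i=0$ for every negative edge cycle form a subspace
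of codimension at most $q$. For such an $x$ the displayed equation gives
$b_i=0$ for all $i$. Hence $x_1$ extends over the 2-handles to a class
$y\in H^1(N;\bC_\chi)$. The classes $x$ and $f^*y$ agree on $H$, and
restriction to $H$ is injective on $H^1$ because $\pi_1(H)\to\pi_1(M)$ is
onto. Thus $x=f^*y$.
\end{proof}

Since $H^3(N;\bC)=0$, the trivial character gives the following.

\begin{cor}\label{cor:cup}
The triple cup product form of $M$ vanishes on a subspace of $H^1(M;\bC)$
of codimension at most $\nu(M)$.
\end{cor}

\subsection{Surface bundles}

\begin{thm}\label{thm:fibered}
Let $M$ be an orientable bundle over the circle whose fiber $F$ is a
closed connected surface of positive genus. If the monodromy acts on
$H_1(F;\bZ)$ with finite order, then $M$ is not a twisted face-pairing
manifold.
\end{thm}

\begin{proof}
Suppose that $M$ has a description with $q=0$. Let $a\in H^1(M;\bZ)$ be
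the class of the fibration. By Theorem~\ref{thm:coker} its image in
$H^1(M;\bC)$ is pulled back from $N$. So $a\colon\pi_1(M)\to\bZ$ factors
through the surjection $f_*$.

Let $\lambda$ be an eigenvalue of the monodromy on $H^1(F;\bC)$, with
eigenspace $V$. The monodromy is diagonalizable, its eigenvalues have
modulus 1, and it preserves the nondegenerate pairing
$\int_Fu\wedge\overline v$. So distinct eigenspaces are orthogonal, and
the pairing is nondegenerate on $V$. By the Wang sequence, for one of the
characters $\chi=\lambda^{\pm a}$ the restriction
$H^1(M;\bC_\chi)\to H^1(F;\bC)$ has image $V$. Hence there are
$x,y\in H^1(M;\bC_\chi)$ with
\[
\langle x\cup\overline y\cup a,[M]\rangle
=\pm\int_Fx\wedge\overline y\ne0 .
\]
But $\chi$ factors through $\pi_1(N)$, so Theorem~\ref{thm:coker} shows
that $x$ and $y$ are pulled back from $N$ as well. This contradicts
$H^3(N;\bC)=0$.
\end{proof}

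The new part of the next theorem is the necessity of the condition. The
Heisenberg manifold was obtained in \cite{heegaard}, and we believe that
its authors also knew how to obtain the Sol bundles.

\begin{thm}\label{thm:torus}
An orientable torus bundle over the circle is a twisted face-pairing
manifold if and only if its monodromy has infinite order. In particular,
the 3-torus is not a twisted face-pairing manifold.
\end{thm}

\begin{proof}
Theorem~\ref{thm:fibered} excludes finite order. A matrix of infinite
order in $SL_2(\bZ)$ is conjugate in $GL_2(\bZ)$ to $\pm w$, where $w$ is
a positive word in
$R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ which
contains $R$.

Let $A=S^1\times[-1,1]$. Let $W$ be the mapping torus of the identity of
$A$ or of $(\theta,x)\mapsto(-\theta,-x)$, according to the sign. Then
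$DW$ is the torus bundle with fiber $DA$ and monodromy $\pm I$. Choose one
fiber for each letter of $w$, in order. For a letter $R$, do $-1$-surgery
on the double of an arc $\{\theta\}\times[-1,1]$ in that fiber. For a
letter $L$, do $+1$-surgery on $S^1\times\{1\}$ in that fiber. In both
cases the preferred framing is the one given by the fiber. So these
surgeries insert Dehn twists of opposite directions along two curves which
meet once. In a suitable basis the twists are $R$ and $L$, and we obtain
the bundle with monodromy $\pm w$.

The arcs are fibers of an $I$-bundle structure on $W$ over a torus or
Klein bottle. Drilling them out therefore leaves a handlebody of positive
genus. By Lemma~\ref{lem:drill}, all surgeries are now on curves in its
boundary and have coefficient 1. Lemma~\ref{lem:model} and
Theorem~\ref{thm:cfp} give a description with all multipliers equal to 1.
\end{proof}

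\begin{cor}\label{cor:flat}
Of the six closed orientable flat 3-manifolds, only the Hantzsche--Wendt
manifold is a twisted face-pairing manifold.
\end{cor}

\begin{proof}
The other five are torus bundles with monodromy of finite order. The
Hantzsche--Wendt manifold is the 3-fold cyclic branched cover of the
figure-eight knot \cite{zimmermann}. The cyclic branched covers of this
knot are obtained in \cite{knots} with all multipliers equal to 1.
\end{proof}

\subsection{Homology spheres}

We write $b^+(X)$ and $b^-(X)$ for the maximal dimensions of positive and
negative definite subspaces for the intersection form of a 4-manifold $X$.
Recall that adding $c$ to the framing of a 2-handle adds $cz^2$ to the
self-intersection of a class which runs over that handle $z$ times
algebraically.

\begin{lemma}\label{lem:fillings}
Suppose that $M=M(H,\beta,1/\mul)$ is an integral homology sphere. Then,
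as an oriented manifold, $M$ bounds smooth 4-manifolds $X_1$ and $X_2$
with $H_1(X_1;\bZ)=H_1(X_2;\bZ)=0$, $b^-(X_1)\le q$ and $b^+(X_2)\le q$.
\end{lemma}

\begin{proof}
Regard $DH$ as the boundary of $H\times[-1,1]$. If $m_i>0$, attach
2-handles with framing 1 along $m_i$ parallel copies of $\beta_i$ in the
mirror. If $m_i<0$, attach one 2-handle with framing 0 along $\beta_i$.
Were all framings 0, the result would be the product of a 3-manifold and
an interval, and its intersection form would vanish. So the actual form is
positive semidefinite. For each $m_i<0$, attach one more 2-handle, with
framing $-m_i$, along a meridian of $\beta_i$. A slam-dunk shows that the
resulting manifold $X_1$ has boundary $M$. We have added $q$ handles, so
$b^-(X_1)\le q$.

Since $f_*$ is onto, $H_1(N;\bZ)=0$. So $\partial N$ consists of spheres,
say $v$ of them. Filling $v-1$ of them with balls gives a homology ball
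$B$. The double $DN$ bounds the manifold $Z$ obtained from $B\times[-1,1]$
by attaching $v-1$ 1-handles, whose belt spheres are these $v-1$ spheres.
We have $H_2(Z;\bZ)=0$, and the reflection of $DN$ extends over $Z$. Let
$t_i\subset N$ be the cocore of the 2-handle attached along $\beta_i$. By
Lemma~\ref{lem:drill}, attaching 2-handles to $Z$ along the knots $Dt_i$
with framings $-m_i$ gives a manifold $X_2$ with boundary $M$. A class in
$H_2(X_2)$ is determined by its coefficients $z_i$ on these handles.

Were all framings 0, the reflection would extend to an
orientation-reversing diffeomorphism which reverses the core of every new
handle. It would act on $H_2$ by $-1$, and so the intersection form would
vanish. Hence the form of $X_2$ is the restriction of $-\sum m_iz_i^2$ to
a subgroup, and $b^+(X_2)\le q$.

Both $X_1$ and $X_2$ can be built from handles of index at most 2. So
$H_1(M;\bZ)=0$ maps onto their first homology groups.
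\end{proof}

Let $\Sigma$ denote the Poincar\'e sphere. We use the following properties
of Fr{\o}yshov's integer invariant $q_3$ of oriented homology spheres,
which are contained in \cite[Theorem~2]{DLM}. First, $q_3(-Y)=-q_3(Y)$, so
$q_3(S^3)=0$. Second, $q_3(Y\#\Sigma)=q_3(Y)+1$ for the appropriate
orientation of $\Sigma$. Third, if $V$ is a smooth cobordism from $Y$ to
$Y'$ and $H_1(V;\bZ)$ has no 2-torsion, then
\[
-b^+(V)\le q_3(Y')-q_3(Y)\le b^-(V).
\]
Applying the third property to $X_1$ and $X_2$, each with a ball removed,
we obtain the following.

\begin{cor}\label{cor:q3}
If $M$ is an integral homology sphere, then $\nu(M)\ge|q_3(M)|$.
\end{cor}

\subsection{Connected sums}

\begin{thm}\label{thm:exact}
For every $k\ge1$ we have $\nu(\#^kT^3)=\nu(\#^k\Sigma)=k$, and there is a
hyperbolic integral homology sphere $M$ with $\nu(M)\ge k$.
\end{thm}

\begin{proof}
The example of Section~\ref{sec:example} describes $T^3$ with one negative
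edge cycle. For $\Sigma$, drill four vertical arcs out of $S^2\times I$
and give their meridians the coefficients $1/2$, $1/3$, $1/5$ and $-1$.
The drilled manifold is a handlebody. By Lemma~\ref{lem:drill}, the
surgered manifold is Seifert fibered over $S^2$ with exceptional fibers of
orders 2, 3 and 5, and its first homology has order
$30\,|\frac12+\frac13+\frac15-1|=1$. So it is $\Sigma$. A boundary
connected sum of marked handlebodies gives the connected sum of the
surgered manifolds. By Lemma~\ref{lem:model}, both $\#^kT^3$ and
$\#^k\Sigma$ therefore have descriptions with $k$ negative edge cycles.

We have $H^1(\#^kT^3;\bC)=V_1\oplus\dots\oplus V_k$, where $\dim V_j=3$,
and the triple cup product form $\Omega$ is the sum of the determinant
forms of the $V_j$. Let $U$ be a subspace on which $\Omega$ vanishes. Let
$J$ be the set of $j$ for which $U$ projects nontrivially to $V_j$, and
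choose $u\in U$ with nonzero component in $V_j$ for all $j\in J$. The skew
form $\Omega(u,\cdot,\cdot)$ on $\bigoplus_{j\in J}V_j$ has rank $2|J|$
and vanishes on $U$. Hence $\dim U\le3|J|-|J|\le2k$. Now
Corollary~\ref{cor:cup} gives $\nu(\#^kT^3)\ge k$.

Since $|q_3(\#^k\Sigma)|=k$, Corollary~\ref{cor:q3} gives
$\nu(\#^k\Sigma)\ge k$. By Myers \cite{myers}, every closed oriented
3-manifold is homology cobordant to a hyperbolic one. The invariant $q_3$
is unchanged by homology cobordism, so a hyperbolic manifold homology
cobordant to $\#^k\Sigma$ also has $\nu\ge k$.
\end{proof}

\section{Making links symmetric}\label{sec:symmetric}

In this section all framings are integral. We never need to know their
values.

\subsection{Two surgery moves}

We use two standard moves on framed links in a 3-manifold, and their
inverses. They do not change the surgered manifold; see
\cite[Chapter~5]{GS}. In each of them $Z$ is a component which bounds an
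embedded disk $\Delta$.

\textbf{Twisting.} If $Z$ has framing $\pm1$, then we may delete $Z$ and
put a full twist in the strands which pass through $\Delta$, adjusting
their framings.

\textbf{Banding.} Suppose that $Z$ has framing 0 and that $\Delta$ meets
the rest of the link in exactly two points, which lie on different
components $K_1$ and $K_2$. Then we may delete $Z$ and replace $K_1$ and
$K_2$ by their band sum. The band is perpendicular to $\Delta$ and follows
the arc in $\Delta$ between the two points. (Slide $K_1$ over $K_2$, and
then cancel $K_2$ against its 0-framed meridian $Z$.) By choosing the
framing of $K_1$ we can obtain any framing on the band sum. So any
component which is a band sum of two knots can be replaced by those two
knots and a third knot $Z$, which we call the \textbf{rung}.

\subsection{Horizontal and vertical components}

A knot in $DW$ is \textbf{horizontal} if it lies in the mirror, and
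\textbf{vertical} if it is the double of a proper arc in $W$. An
\textbf{eyeglass} for a link is the boundary of a thin disk which meets
the link transversely in exactly two points. Its \textbf{core} is the arc
in the disk joining these points, and the disk is understood to lie in a
small neighborhood of the core.

\begin{thm}\label{thm:symmetric}
Let $(W,\beta)$ be a marked manifold, and let $\Lambda\subset DW$ be a
framed link which is homotopic to $\beta$. Then surgery on $\Lambda$ gives
a manifold $M(W',\beta',r)$, where $N(W',\beta')$ is a punctured
$N(W,\beta)$ and every coefficient has the form $1/m$ with $m\in\bZ$.
\end{thm}

\begin{proof}
We change the link until all of its components are horizontal or vertical.
Every horizontal component that we add will bound a disk in the mirror
which misses the other horizontal components.

\emph{Step 1: eyeglasses.} The link $\Lambda$ is obtained from $\beta$, up
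to isotopy, by finitely many crossing changes. The arcs which guide these
changes can be carried back to $\beta$ and made disjoint. A crossing
change is a twisting move on an eyeglass. So we may replace $\Lambda$ by
$\beta$, suitably framed, together with eyeglasses for $\beta$ whose disks
are disjoint. We make the cores transverse to the mirror, and
perpendicular to it at their ends.

\emph{Step 2: cutting the cores at the mirror.} Suppose that the core of
an eyeglass $E$ crosses the mirror at an interior point. Cut the disk of
$E$ in two at that point. Then $E$ is a band sum of the boundaries $E_1$
and $E_2$ of the two pieces. Replace $E$ by $E_1$, $E_2$ and the rung $Z$.
The rung is a small circle which pierces each piece once, so $E_1$ and
$E_2$ are eyeglasses, each with one end on $Z$. Rotate $Z$ into the
mirror, keeping the end of one core in $W$ and the end of the other in
$\overline W$. After doing this at every crossing point, we have a
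horizontal link together with eyeglasses for it, and each core is a proper
arc in $W$ or in $\overline W$. By general position, the reflection of
each core misses all other cores.

\emph{Step 3: doubling the cores.} Consider an eyeglass $E$. By symmetry
we may assume that its core $t$ lies in $W$. The part of its disk in $W$
is a strip whose long sides $t'$ and $t''$ are parallel to $t$. The double
of this strip is an annulus bounded by $Dt'$ and $Dt''$. It meets the rest
of the link only at the ends of $t$. Cut the annulus across, just inside
$\overline W$ near one end of $t$. This leaves a disk which shrinks within
the annulus to the disk of $E$. So $E$ is isotopic, in the complement of
the rest of the link, to a band sum of the vertical knots $Dt'$ and
$Dt''$. Replace $E$ by these two knots and the rung $R$.

Choose local coordinates $(x,y,z)$ near that end of $t$ with the following
properties. The mirror is the plane $z=0$, and $W$ is $z\ge0$. The
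horizontal component $O$ on which $t$ ends is the $y$-axis. The knots
$Dt'$ and $Dt''$ are the lines $x=\pm2$, $y=0$. The rung $R$ is a convex
curve in the plane $z=-1$ which surrounds both lines.

We cannot lift $R$ into the mirror, because $O$ is in the way. But $R$ is
the band sum of the unit circles $R^-$ and $R^+$ about the two lines,
along a straight band in the plane $z=-1$. Replace $R$ by $R^-$, $R^+$ and
a rung $Z$, which lies in the plane $y=0$. Now lift $R^-$ and $R^+$ into
the mirror, dragging $Z$ along within its plane.

\emph{Step 4: flattening the last rung.} The knot $Z$ lies in the box
$|x|\le\frac32$, $|y|\le\frac12$, $|z|\le2$. The rest of the link meets
this box in three horizontal strands, belonging to $R^-$, $O$ and $R^+$,
which run in the $y$-direction. Tilt $Z$ slightly so that the function $y$
has one maximum and one minimum on it. The contents of the box are now a
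braid on five strands, two of which are joined by a cap at each end. Move
the caps so that they are horizontal and lie between $R^-$ and $O$. After
inserting a half twist next to one cap if necessary, the braid is pure.

The pure braid group is generated by the full twists on sets of
consecutive strands \cite[Section~6]{bitwist}. Write our braid as a word
in these generators and their inverses. By twisting moves, replace each
letter by a $\pm1$-framed circle around the corresponding untwisted
strands. The five strands now lie in the mirror, so $Z$ is a small
horizontal circle. Each new circle is the double of an arc which passes
over some consecutive strands, so it is vertical. Steps 3 and 4 take place
near $Dt$, and we carry them out for every eyeglass.

\emph{Step 5: drilling.} All components are now horizontal or vertical.
Adding a small vertical meridian with framing $\pm1$ to a horizontal
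component is a twisting move which changes the framing of that component
by $\pm1$. So we may assume that every horizontal component has framing 1.
Drill out of $W$ the arcs whose doubles are the vertical components,
obtaining $W'$. Let $\beta'$ consist of the horizontal components and the
meridians of these arcs. By Lemma~\ref{lem:drill}, a vertical component
with framing $n$ becomes a meridian with coefficient $-1/n$, and
$N(W',\beta')$ is obtained from $W$ by attaching 2-handles along the
horizontal components. Those not in $\beta$ bound disjoint disks in
$\partial W\setminus\beta$, and each of them only adds a puncture.
\end{proof}

\section{Realizing 3-manifolds over a given exterior}\label{sec:realize}

In this section we combine Theorem~\ref{thm:symmetric} with a bordism
argument to prove the main theorems.

\begin{lemma}\label{lem:bordism}
Let $N$ be a compact connected 3-manifold with nonempty boundary, and let
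$M_0$ and $M$ be closed connected oriented 3-manifolds. Suppose that
$f_0\colon M_0\to N$ and $f\colon M\to N$ are surjective on fundamental
groups. Then $M$ is obtained by integral surgery on a link in $M_0$ each
of whose components has null-homotopic image under $f_0$.
\end{lemma}

\begin{proof}
The oriented bordism group $\Omega_3(N)\cong H_3(N;\bZ)$ is zero. So there
is a connected oriented cobordism $V$ from $M_0$ to $M$ with a
homomorphism $\varphi\colon\pi_1(V)\to\pi_1(N)$ extending $(f_0)_*$ and
$f_*$. Build $V$ from $M_0\times I$ using handles of index 1, 2 and 3.

Each 1-handle adds a free generator to the fundamental group. Since
$(f_0)_*$ is onto, we can slide one foot of each 1-handle around a loop in
$M_0$ so that this generator lies in the kernel of $\varphi$. The union of
$M_0\times I$ and the 1-handles is a boundary connected sum of
$M_0\times I$ with copies of $S^1\times D^3$, on whose fundamental groups
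$\varphi$ is now trivial. Replace each copy by $D^2\times S^2$. This
trades the 1-handles for 2-handles, and $\varphi$ is still defined by van
Kampen's theorem. Since $f_*$ is onto, we can treat the 3-handles in the
same way, viewing them as 1-handles attached to $M$.

The new cobordism has only 2-handles. Their attaching circles form a link
in $M_0$ whose components are null-homotopic in the cobordism. Hence they
lie in the kernel of $(f_0)_*$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a closed connected orientable 3-manifold, and let $N$ be a
compact connected orientable 3-manifold with nonempty boundary. Let $S$ be
a set of nonzero integers which contains both signs and has greatest
common divisor 1. The following are equivalent.
\begin{enumerate}
\item[(a)] Some map $M\to N$ is surjective on fundamental groups.
\item[(b)] $M$ is homeomorphic to a bitwist manifold $M(P,\ze,\mul)$ such
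that the exterior of $(P,\ze)$ is a punctured $N$.
\item[(c)] Condition \textup{(b)} holds with $P$ regular and with all
multipliers in $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (b). Theorem~\ref{thm:cfp} and Lemma~\ref{lem:fold}
show that (b) implies (a), since filling in punctures does not change the
fundamental group.

Assume (a). Write $N=N(H,\beta)$, where $H$ is a handlebody, possibly a
ball. Let $M_0=M(H,\beta,0)$, and let $f_0\colon M_0\to N$ be the map of
Lemma~\ref{lem:fold}. Lemma~\ref{lem:bordism} provides a framed link
$L\subset M_0$, which we move off the surgery solid tori. Then $M$ is
obtained by integral surgery on $\beta\cup L\subset DH$, and every
component of $L$ folds to a null-homotopic loop in $N$.

The folding map $DH\to H$ is an isomorphism on fundamental groups. So each
component of $L$ represents a product of conjugates of curves of $\beta$
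and their inverses. Suppose that a component $K$ represents a product
$g_1g_2$. Attach a band to a short subarc of $K$, with core a loop
representing $g_1$, in such a way that the band move splits $K$ into two
knots. These are freely homotopic to $g_1$ and $g_2$, and $K$ is their
band sum along the dual band. So we may replace $K$ by these two knots and
a null-homotopic rung.

Repeating this, we obtain a framed link $\Lambda\subset DH$ which still
gives $M$, which contains $\beta$, and each of whose components is either
null-homotopic or freely homotopic to a curve of $\beta$, up to
orientation. Hence $\Lambda$ is homotopic to a horizontal link $\beta^+$
consisting of $\beta$, parallel copies of curves of $\beta$, and small
inessential circles. The manifold $N(H,\beta^+)$ is a punctured $N$.
Applying Theorem~\ref{thm:symmetric} to $(H,\beta^+)$ and $\Lambda$, and
then Lemma~\ref{lem:regular}, we obtain (c).
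\end{proof}

If $N$ is aspherical, for example a knot exterior, then (a) says just that
$\pi_1(M)$ maps onto $\pi_1(N)$. If $N$ is a ball, then (a) always holds.
This gives one direction of our last theorem.

\begin{thm}\label{thm:sets}
For a set $S$ of nonzero integers, the following are equivalent.
\begin{enumerate}
\item[(a)] Every closed connected orientable 3-manifold is a bitwist
manifold with all multipliers in $S$.
\item[(b)] Every closed connected orientable 3-manifold is a bitwist
manifold $M(P,\ze,\mul)$ with $P$ regular, $P/\ze\cong S^3$, and all
multipliers in $S$.
\item[(c)] The set $S$ contains both signs and has greatest common
divisor 1.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main}, with $N$ a ball, shows that (c) implies (b), and
(b) implies (a). Assume (a). Since $\nu(T^3)=1$, every bitwist description
of the 3-torus uses both signs, so $S$ contains both signs. Suppose that a
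prime $p$ divides every element of $S$. For any description with
multipliers in $S$, the map $\tau$ in \eqref{eq:twist} acts trivially on
$H_1(\partial H;\bZ/p)$. Hence $H_1(M;\bZ/p)\cong H_1(H;\bZ/p)$, which is
nonzero because $H$ has positive genus. So the 3-sphere is not obtained,
contrary to (a).
\end{proof}

\end{document}
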